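\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\cInd}{\textup{c-Ind}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short comparison of depth zero $L$-packets]{A short comparison of depth zero $L$-packets\\ for $GSp_4$ and its inner form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lust's theorem that the DeBacker--Reeder packet of a tame regular discrete series parameter of $GSp_4$ or $GU_2(D)$ is its Gan--Takeda or Gan--Tantono packet. The proof holds in every residue characteristic and treats all members of the packets at once. It replaces the computation of Hecke algebras by an inequality for the poles of the Plancherel measure.
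\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite extension of $\mb{Q}_p$, with $p$ arbitrary, and let $q$ be the order of its residue field. The local Langlands correspondence should sort the irreducible smooth representations of a reductive group over $k$ into finite sets, the $L$-packets, indexed by Langlands parameters $\phi$. Using theta lifts, Gan and Takeda [GT] constructed it for $GSp_4$. Gan and Tantono [GTan] did the same for the inner form $GU_2(D)$, where $D$ is the quaternion division algebra over $k$. We write $L_\phi^{GT}$ for their packets.

Supercuspidal representations can also be written down directly, by compact induction. In this way DeBacker and Reeder [DR] built a packet $L_\phi^{DR}$ from each tame regular discrete series parameter. Their construction was carried over to $GU_2(D)$ by Lust [L] and, in greater generality, by Kaletha [Ka]. One would like to know that such explicit packets are the right ones. For $GL_n$ this goes back to Henniart [He], and Savin [Sa] treated the generic members for $SO_{2n+1}$ and $Sp_{2n}$. Our aim is a simpler proof of the main result of [L].

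\begin{theorem}[Lust]\label{main}
Let $H$ be $GSp_4(k)$ or $GU_2(D)$. For every tame regular discrete series parameter $\phi$, the two packets of representations of $H$ coincide:
\[L_\phi^{DR}=L_\phi^{GT}.\]
\end{theorem}

As in [Sa] and [L], we test $\pi\in L_\phi^{DR}$ against the supercuspidal representation $\sigma$ of $GL_d(k)$ attached to an irreducible summand of $\phi$. The group $M=H\times GL_d(k)$ is a Levi subgroup of a form $G$ of $GSpin_{2d+5}$. The Plancherel measure $\mu(s,\pi\boxtimes\sigma)$ is expressed in [GT] and [GTan] through the parameter $\phi_\pi$ which those papers assign to $\pi$.

To control $\mu$, Lust works through four families of parahoric subgroups. In each she finds a presentation of an affine Hecke algebra, following Morris and Kutzko--Morris [KM], and computes its two parameters by a theorem of Lusztig. She then applies results of Matsumoto and Harish-Chandra on complementary series and reducibility. Hecke algebras are also the tool of Lust and Stevens [LS], who treat classical groups for odd $p$, and of Solleveld and Xu [SX], who treat non-singular depth zero blocks. A different and far more general route passes through the Fargues--Scholze correspondence. As Cotner and Feng [CF] point out, their work and [DHKZ] together compare explicit and classical parameters on inertia; see also [Fu]. That route rests on the geometry of shtukas and Shimura varieties.

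We use instead a single inequality. Regard $\mu$ as a rational function of $z=q^{-s}$ and put
\[h(\mu)=\sum_{\zeta}\big|\log_q|\zeta|\big|,\]
where $\zeta$ runs over the poles of $\mu$ in $\mb{C}^\times$, repeated according to their order. For a point $x$ of the building of $M$, let $\ms{M}_x\subset\ms{G}_x$ be the reductive quotients of the parahoric subgroups $M_x\subset G_x$. Let $Z_M$ be the center of $M$.

\begin{theorem}\label{ineq}
Let $M_x$ be a maximal parahoric subgroup of $M$ and $\rho$ an irreducible cuspidal representation of $\ms{M}_x$. Suppose that $\pi\boxtimes\sigma$ is irreducible, unitary, and compactly induced from an extension of $\rho$ to $Z_MM_x$. If the representation of $\ms{G}_x$ parabolically induced from $\rho$ is reducible, then it is the sum of two irreducible representations $E_1,E_2$, and
\[h(\mu)\ \ge\ 2\,\Big|\log_q\frac{\dim E_2}{\dim E_1}\Big|.\]
\end{theorem}

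The reason is that the standard intertwining operator acts on $E_1$ and $E_2$ by scalars. Their quotient is a rational function of $z$ with values $-\dim E_2/\dim E_1$ at $0$ and $-\dim E_1/\dim E_2$ at $\infty$. Its zeros and poles off the unit circle are poles of $\mu$.

Theorem \ref{main} follows quickly. At one well chosen point $x$, a count of roots shows that the ratio of dimensions is $q^{3d/2}$, so $h(\mu)\ge 3d$. If $\phi_\pi$ and the parameter of $\sigma$ had no character of inertia in common, we would have $h(\mu)\le d$. Hence $\phi_\pi$ and $\phi$ agree on inertia, and this determines $\phi_\pi$ once its similitude character is known.

Several ingredients come from earlier work. The number $q^{3d/2}$ is the larger of the two Hecke parameters found in [Sa] and [L], and [L] also passes to a finite group with connected center. Hecke algebras give exact formulas of which Theorem \ref{ineq} is a weak form, such as the formula of Blondel used in [LS]. Reading a ratio of dimensions from an operator of trace zero is familiar from Howlett--Lehrer [HL]. Limits of intertwining operators at $z=0,\infty$ are used by Flikkema and Solleveld [FS] to find the general shape of $\mu$. What we add is the direct proof of the inequality, and the observation that the inequality at one point $x$ is enough.

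Sections 2--4 describe the groups, the parameters and the packets. Theorem \ref{ineq} is proved in Section 5, the roots are counted in Section 6, and Theorem \ref{main} is deduced in Section 7. From [L] we use the definition of $L_\phi^{DR}$ but none of the results.

\section{General spin groups}

Let $\mf{o}$, $\varpi$ and $\mf{f}$ be the ring of integers, a uniformizer and the residue field of $k$. Let $K$ be the maximal unramified extension of $k$, with Frobenius $F$. A group over $k$ or $\mf{f}$ and its group of rational points share the same letter. The pro-unipotent radical of a parahoric subgroup is marked by a superscript $+$.

The split maximal torus $T$ of $GSpin_{2n+1}$ has a basis of characters $e_0,\dots,e_n$, with dual basis $e_0^*,\dots,e_n^*$. The positive roots and their coroots are [AS, \S2]
\[(e_i-e_j)^\vee=e_i^*-e_j^*,\qquad (e_i+e_j)^\vee=e_i^*+e_j^*-e_0^*,\qquad e_i^\vee=2e_i^*-e_0^*,\]
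with indices in $\{1,\dots,n\}$ and $i<j$. The center is $Z=e_0^*(GL_1)$ and the adjoint group is $SO_{2n+1}$. The dual group is $GSp_{2n}(\mb{C})$. On its torus $\hat T$ the similitude character $\mr{sim}$ is $e_0^*$, and the standard representation has weights $e_j^*$ and $e_0^*-e_j^*$.

We use the building of the adjoint group. The apartment of $T$ is $\mb{R}^n$, with hyperspecial origin, and $T(K)$ acts on it through the translations $\mb{Z}^n$. Over $\bar{\mf{f}}$, the reductive quotient at $x\in\mb{R}^n$ has as roots those $\alpha$ with $\alpha(x)\in\mb{Z}$, with the same coroots as above [T, 3.5].

Each of our two groups $H$ is obtained from $GSpin_5\cong GSp_4$ on replacing $F$ by $\mr{Ad}(u)\circ F$, for a cocycle $u\in SO_5(K)$. Since $GSpin_5(K)\to SO_5(K)$ is onto, the groups given by cohomologous cocycles are conjugate under $GSpin_5(K)$, and we identify them in this way.

Twisting $GSpin_{2d+5}$ by the same cocycle gives the group $G$. It has opposite maximal parabolic subgroups $P=MN$ and $\bar P=M\bar N$ with $M=H\times GL_d$. We keep $e_0,e_1,e_2$ for the factor $H$ and write $\varepsilon_1,\dots,\varepsilon_d$ for the remaining basis characters. The roots in $N$ are
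\begin{equation}\label{roots}
\varepsilon_a\pm e_j\quad(j=1,2),\qquad \varepsilon_a+\varepsilon_b\quad(a<b),\qquad \varepsilon_a.
\end{equation}

\section{Parameters}

Let $W_k=\mc{I}\rtimes\langle\mr{Frob}\rangle$ be the Weil group, with inertia subgroup $\mc{I}$. One normalization of class field theory is used throughout. Parameters $\phi:W_k\times SL_2(\mb{C})\to GSp_4(\mb{C})$ are taken up to conjugacy, and are also viewed as four-dimensional representations.

\begin{definition}
A parameter $\phi$ is \emph{tame regular discrete series} if it kills wild inertia, the centralizer of $\phi(\mc{I})$ is a maximal torus, and the centralizer of $\phi(W_k)$ is finite modulo the center.
\end{definition}

Fix such a $\phi$, conjugated so that the torus is $\hat T$. The cyclic group $\phi(\mc{I})$ lies in $\hat T$. So does $\phi(SL_2(\mb{C}))$, which is therefore trivial. Put $\chi_j=e_j^*\circ\phi|_{\mc{I}}$ for $j=0,1,2$. Then $\phi|_{\mc{I}}$ is the sum of
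\begin{equation}\label{four}
\chi_1,\quad\chi_2,\quad\chi_0\chi_1^{-1},\quad\chi_0\chi_2^{-1}.
\end{equation}
These four characters are distinct, because the difference of two distinct weights of the standard representation is a root.

The element $\phi(\mr{Frob})$ normalizes $\hat T$ and defines a Weyl group element $w$. By discreteness, $w$ fixes no nonzero vector of $\mb{R}^2$. This leaves two possibilities for the decomposition $\phi=\phi_1\oplus\dots\oplus\phi_r$ into irreducible summands.
\begin{itemize}
\item[(i)] If $w$ is a rotation of order $4$, then $r=1$.
\item[(ii)] If $w=-1$, then $r=2$ and $\phi_i|_{\mc{I}}=\chi_i\oplus\chi_0\chi_i^{-1}$.
\end{itemize}
In both cases $\det(1-w)=2^r$, and $\mr{Frob}$ permutes the characters in $\phi_i|_{\mc{I}}$ transitively. The map $t\mapsto t\,w(t)^{-1}$ is thus an isogeny of degree $2^r$ of the torus $\hat T\cap Sp_4(\mb{C})$. Its kernel is the centralizer $B_\phi$ of $\phi$ in $Sp_4(\mb{C})$.

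The following rigidity property is well known; compare [DR, \S4].

\begin{lemma}\label{rigid}
Let $\phi'$ be a parameter with $\mr{sim}\,\phi'=\mr{sim}\,\phi$ whose restriction to $\mc{I}$ contains the four characters \eqref{four}. Then $\phi'$ is conjugate to $\phi$.
\end{lemma}

\begin{proof}
Two eigenlines of $\phi'(\mc{I})$ are orthogonal unless the product of their characters is $\chi_0$. So there is a symplectic basis of eigenvectors, and we may assume $\phi'|_{\mc{I}}=\phi|_{\mc{I}}$. Then $\phi'(SL_2(\mb{C}))$ lies in $\hat T$ and is trivial. The element $\phi'(\mr{Frob})\phi(\mr{Frob})^{-1}$ centralizes $\phi(\mc{I})$ and has similitude $1$. It therefore equals $t\,w(t)^{-1}$ for some $t\in\hat T$, and $\phi'=t\phi t^{-1}$.
\end{proof}

\section{Packets}

\subsection{The packets $L_\phi^{GT}$}

Let $\pi\mapsto\phi_\pi$ be the correspondence of [GT] or [GTan] for $H$, and $L_\phi^{GT}$ its fiber over $\phi$. The main theorems of those papers include the following.
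\begin{itemize}
\item[(a)] The central character of $\pi$ is $\mr{sim}\,\phi_\pi$. Twisting $\pi$ by $\chi\circ\mr{sim}$ twists $\phi_\pi$ by $\chi$.
\item[(b)] The members of $L_\phi^{GT}$ are indexed by the characters of $B_\phi$ which are trivial on $-1$ if $H=GSp_4(k)$, and nontrivial on $-1$ if $H=GU_2(D)$.
\end{itemize}
In particular $|L_\phi^{GT}|=2^{r-1}$ for either group. The only other property we need is Proposition \ref{gamma} below.

\subsection{The packets $L_\phi^{DR}$}

Let $\ms{S}$ be a torus over $\mf{f}$, split by a finite extension $\mf{f}'$. For a character $\theta$ of $\ms{S}(\mf{f})$ and a cocharacter $\gamma$ of $\ms{S}$ over $\mf{f}'$, the composite $\theta\circ\mr{Norm}_{\mf{f}'/\mf{f}}\circ\gamma$ is a character of $\mf{f}'^\times$. Class field theory turns it into a tame character of $\mc{I}$, independent of $\mf{f}'$, which we denote by $\theta[\gamma]$.

We recall the construction of [DR, \S4], in the form given in [L, \S\S4.4--4.5]. Give $T\subset GSpin_5$ the Frobenius $F_w=w\circ F$. The Langlands correspondence for tori attaches to $\phi$ a depth zero character $\theta_\phi$ of $T^{F_w}$, which satisfies
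\begin{equation}\label{theta}
\theta_\phi|_Z=\mr{sim}\,\phi,\qquad \theta_\phi[e_j^*]=\chi_j\quad(j=0,1,2).
\end{equation}
For $\lambda=(\lambda_1,\lambda_2)\in\mb{Z}^2$ put $y_\lambda=(1-w)^{-1}\lambda\in\mb{R}^2$. The construction supplies:
\begin{itemize}
\item a cocycle $u_\lambda\in SO_5(K)$ such that $F_\lambda=\mr{Ad}(u_\lambda)\circ F$ fixes $y_\lambda$; the resulting group $H$ is split exactly when $\lambda_1+\lambda_2$ is even;
\item an element $p_\lambda$ of the parahoric subgroup $GSpin_5(K)_{y_\lambda}$ which conjugates $(T,F_w,\theta_\phi)$ to a triple $(T_\lambda,F_\lambda,\theta_\lambda)$.
\end{itemize}
The reduction $\ms{T}_\lambda$ of $T_\lambda$ is anisotropic modulo the reduction of $Z$, and $\theta_\lambda$ is in general position. Hence $H_{y_\lambda}$ is a maximal parahoric subgroup, and the Deligne--Lusztig character $\rho_\lambda=\pm R_{\ms{T}_\lambda}(\theta_\lambda)$ of its reductive quotient is irreducible and cuspidal. The packet $L_\phi^{DR}$ of $H$ consists of the representations
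\[\pi_\lambda=\cInd_{ZH_{y_\lambda}}^H(\theta_\phi|_Z\otimes\rho_\lambda)\]
for $\lambda$ of the appropriate parity.

We include the usual argument (compare [DR, \S4.5]) for the following lemma, so as to cover both groups.

\begin{lemma}\label{count}
Each $\pi_\lambda$ is irreducible and supercuspidal, and $|L_\phi^{DR}|\ge 2^{r-1}$ for either group $H$.
\end{lemma}

\begin{proof}
Suppose $g\in GSpin_5(K)$ carries $(F_\lambda,y_\lambda,\rho_\lambda)$ to $(F_{\lambda'},y_{\lambda'},\rho_{\lambda'})$. By the orthogonality relations [DL, 6.8], after multiplying $g$ by an element of $H_{y_{\lambda'}}$ we may assume that it carries $(\ms{T}_\lambda,\theta_\lambda)$ to $(\ms{T}_{\lambda'},\theta_{\lambda'})$. Unramified maximal tori with the same reduction at $y_{\lambda'}$ are conjugate under $H_{y_{\lambda'}}^+$ [D, 2.2.2], so we may also assume $gT_\lambda g^{-1}=T_{\lambda'}$.

Then $n=p_{\lambda'}^{-1}gp_\lambda$ normalizes $T$ and preserves the map $\gamma\mapsto\theta_\phi[\gamma]$. By \eqref{theta} its class in the Weyl group centralizes $\phi(\mc{I})$, so is trivial. Thus
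\[n\in T(K),\qquad n\,y_\lambda=y_{\lambda'}.\]

If $\lambda'=\lambda$ and $g\in H$, this shows that $n$ lies in $e_0^*(\varpi)^{\mb{Z}}\,GSpin_5(K)_{y_\lambda}$, whence $g\in ZH_{y_\lambda}$. So $ZH_{y_\lambda}$ is the whole stabilizer of $(y_\lambda,\rho_\lambda)$, and $\pi_\lambda$ is irreducible and supercuspidal by [MP, 6.6].

If $\pi_\lambda\cong\pi_{\lambda'}$, their inducing data are conjugate [MP, 6.2], so some $g$ as above exists. Then $y_{\lambda'}-y_\lambda\in\mb{Z}^2$, that is, $\lambda'-\lambda\in(1-w)\mb{Z}^2$. Finally, $\mb{Z}^2/(1-w)\mb{Z}^2$ has $2^{r-1}$ classes of each parity.
\end{proof}

\section{The generalized principal series}

In this section we prove Theorem \ref{ineq}. We assume its hypotheses and put $\tau=\pi\boxtimes\sigma$ and $\tau_s=\pi\boxtimes\sigma|\det|^s$.

\subsection{Intertwining operators}

Let $I(s)$ and $\bar I(s)$ be the representations of $G$ obtained from $\tau_s$ by normalized induction from $P$ and $\bar P$. The operators $J(s):I(s)\to\bar I(s)$ and $\bar J(s):\bar I(s)\to I(s)$ are given by
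\[J(s)f(g)=\int_{\bar N}f(\bar ng)\,d\bar n,\qquad \bar J(s)f(g)=\int_Nf(ng)\,dn.\]
The first integral converges absolutely for $\mr{Re}\,s\gg0$ and the second for $\mr{Re}\,s\ll0$. Both continue to rational functions of $z=q^{-s}$ [W, IV.1]. Up to a constant, which plays no role here, the Plancherel measure is defined by [W, IV.3, V.2]
\begin{equation}\label{mu}
\bar J(s)J(s)=\mu(s,\pi\boxtimes\sigma)^{-1}.
\end{equation}

As $\tau$ is unitary and supercuspidal, \emph{neither operator has a pole with $\mr{Re}\,s\ne0$} [Sil, \S5.4]. We recall why. At a pole of $J$, the leading coefficient is a nonzero intertwining operator whose evaluation at $1$ kills the functions supported in $P\bar N$. By the geometric lemma [BZ, 2.12], $\tau_s$ is then isomorphic to its conjugate by the nontrivial element of $N_G(M)/M$. Comparing absolute values of central characters gives $\mr{Re}\,s=0$. The same applies to $\bar J$.

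\subsection{Restriction to a parahoric subgroup}

Put $\mc{K}=G_x$, $\ms{G}=\ms{G}_x$ and $\ms{M}=\ms{M}_x$. The images of $\mc{K}\cap P$ and $\mc{K}\cap\bar P$ in $\ms{G}$ are opposite parabolic subgroups $\ms{P}=\ms{M}\ms{N}$ and $\bar{\ms{P}}=\ms{M}\bar{\ms{N}}$. Since $M_x$ is maximal, the split center of $\ms{M}$ is the reduction of $Z_M$. Hence these are the only parabolic subgroups over $\mf{f}$ with Levi factor $\ms{M}$. Let
\[E=\mr{Ind}_{\ms{P}}^{\ms{G}}\rho,\qquad \bar E=\mr{Ind}_{\bar{\ms{P}}}^{\ms{G}}\rho.\]
View the space of $\rho$ inside that of $\tau$, and $f\in E$ as a function on $\mc{K}$. There is a unique element $\iota_sf\in I(s)$ which is supported on $P\mc{K}$ and equals $f$ on $\mc{K}$. This defines a $\mc{K}$-embedding $\iota_s:E\to I(s)$. In the same way we have $\bar\iota_s:\bar E\to\bar I(s)$.

\begin{lemma}\label{mult}
If $V=I(s)$ or $\bar I(s)$, then $\dim\mr{Hom}_{\mc{K}}(E,V)\le2$.
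\end{lemma}

\begin{proof}
The inverse image $\mc{P}$ of $\ms{P}$ in $\mc{K}$ is a parahoric subgroup with reductive quotient $\ms{M}$ and associated Levi subgroup $M$. By [MP, 6.7], for any admissible $V$ the projection to the Jacquet module is an isomorphism $V^{\mc{P}^+}\to(V_N)^{M_x^+}$. So
\[\mr{Hom}_{\mc{K}}(E,V)=\mr{Hom}_{\mc{P}}(\rho,V)=\mr{Hom}_{M_x}(\rho,V_N).\]
By the geometric lemma $V_N$ has length two. It remains to see that an irreducible representation $\tau'$ of $M$ contains $\rho$ at most once. If it contains $\rho$, extend $\rho$ to a representation $\rho'$ of $Z_MM_x$ by the central character of $\tau'$. Then $\cInd\,\rho'$ is an unramified twist of $\tau$, hence irreducible. So $\mr{Hom}_{M_x}(\rho,\tau')=\mr{Hom}_M(\cInd\,\rho',\tau')$ is a line.
\end{proof}

\begin{lemma}\label{support}
Let $\bar n\in\bar N$ lie in $nm\mc{K}$, with $n\in N$ and $m\in M$. Then $|\det m|\le1$, with equality only if $\bar n\in\mc{K}$. The same holds with $N$ and $\bar N$ exchanged and the inequality reversed.
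\end{lemma}

\begin{proof}
Choose an apartment of $M$ containing $x$ and $x'=mx$. Let $v=\pm\sum_a\varepsilon_a^*$ be the direction in which a scalar matrix of $GL_d(k)$ with $|\det|>1$ translates it. For the standard Euclidean structure, $\langle x'-x,v\rangle=\log_q|\det m|$.

For large $t$, the element $n$ fixes $x'+tv$ and $\bar n$ fixes $x-tv$. The point $nx'=\bar nx$ is therefore at distance $t\|v\|$ from both of these points. The triangle inequality gives $\|x'-x+2tv\|\le2t\|v\|$, that is,
\[\|x'-x\|^2+4t\log_q|\det m|\le0.\]
So $|\det m|\le1$. If equality holds, then $x'=x$ and $\bar nx$ is the midpoint of the segment from $x-tv$ to $x+tv$. Thus $\bar n$ fixes $x$, and the stabilizer of $x$ in $\bar N$ is $\bar N\cap\mc{K}$. For the last assertion, replace $v$ by $-v$.
\end{proof}

\subsection{Proof of Theorem \ref{ineq}}

Suppose $E$ is reducible. Composition with $\iota_s$ embeds $\mr{End}_{\ms{G}}(E)$ in $\mr{Hom}_{\mc{K}}(E,I(s))$. By Lemma \ref{mult}, $E$ is the sum of two inequivalent irreducible representations $E_1$ and $E_2$.

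Since $\rho$ is cuspidal and $E$ is reducible, Mackey's formula [Ca, \S9.2] gives an element $\nu\in\ms{G}\setminus\ms{P}$ normalizing $\ms{M}$ and the class of $\rho$. It must exchange $\ms{P}$ and $\bar{\ms{P}}$. Choose an invertible operator $a$ with $a\,\rho(\nu^{-1}m\nu)=\rho(m)\,a$ for $m\in\ms{M}$. Then
\[Uf(g)=a\,f(\nu^{-1}g)\]
defines an isomorphism $U:\bar E\to E$.

By Lemma \ref{mult} again, each $E_i$ occurs exactly once in $I(s)$ and exactly once in $\bar I(s)$. Hence $J(s)$ maps $\iota_sE$ into $\bar\iota_s\bar E$, and $\bar J(s)$ maps $\bar\iota_s\bar E$ into $\iota_sE$. We obtain $\ms{G}$-maps
\[A(z):E\to\bar E,\qquad \bar A(z):\bar E\to E.\]
On any compact subset of $G$, the functions $\iota_sf$ and $\bar\iota_sf$ are Laurent polynomials in $z$. So $A$ and $\bar A$ are rational in $z$, and have no poles in $\mb{C}^\times$ off the unit circle.

We next find their values at $0$ and $\infty$. For $g\in\mc{K}$ and large real $s$,
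\[A(z)f(g)=\int_{\bar N\cap P\mc{K}}(\iota_sf)(\bar ng)\,d\bar n.\]
At $\bar n\in nm\mc{K}$, the integrand depends on $s$ only through the factor $|\det m|^s$. By Lemma \ref{support} and dominated convergence, only $\bar N\cap\mc{K}$ contributes to the limit as $s\to+\infty$. The same argument applies to $\bar A$ as $s\to-\infty$. Up to positive constants, therefore,
\[A(0)f(g)=\sum_{\bar n\in\bar{\ms{N}}}f(\bar ng),\qquad \bar A(\infty)f(g)=\sum_{n\in\ms{N}}f(ng).\]
These operators are nonzero, as one sees on functions supported on $\ms{P}$ and on $\bar{\ms{P}}$ respectively.

The endomorphisms $UA(0)$ and $\bar A(\infty)U^{-1}$ of $E$ have trace zero. Indeed, their values at $g$ involve $f$ only on $\nu^{-1}\ms{N}g$ and on $\nu\ms{N}g$ respectively, and neither set meets $\ms{P}g$. So their diagonal blocks vanish when $E$ is decomposed according to the cosets $\ms{P}g$.

Let $c_i(z)$ and $\bar c_i(z)$ be the scalars by which $UA(z)$ and $\bar A(z)U^{-1}$ act on $E_i$. The last two paragraphs show that
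\[\frac{c_1(0)}{c_2(0)}=\frac{\bar c_1(\infty)}{\bar c_2(\infty)}=-\frac{\dim E_2}{\dim E_1}.\]
By \eqref{mu} we have $c_1\bar c_1=c_2\bar c_2=\mu^{-1}$. Put $R=c_1/c_2=\bar c_2/\bar c_1$. This rational function is finite and nonzero at $0$ and $\infty$, and factoring it into linear terms gives
\[\Big(\frac{\dim E_2}{\dim E_1}\Big)^2=\frac{R(0)}{R(\infty)}=\prod_{\zeta\in\mb{C}^\times}\zeta^{\,\mr{ord}_\zeta R}.\]
If $|\zeta|\ne1$, then $c_i$ and $\bar c_i$ are regular at $\zeta$. So $0\le\mr{ord}_\zeta\,c_i\le\mr{ord}_\zeta\,\mu^{-1}$ for $i=1,2$, and hence $|\mr{ord}_\zeta R|\le\mr{ord}_\zeta\,\mu^{-1}$. Applying $\log_q|\cdot|$ to the product proves the theorem. \qed

\section{The ratio of dimensions}

\subsection{A theorem of Deligne and Lusztig}

Let $\ms{G}$ be a connected reductive group over $\mf{f}$, let $\ms{S}$ be a maximal torus, and let $\theta$ be a character of $\ms{S}(\mf{f})$. Let $2\ell$ be the number of roots $\alpha$ of $\ms{G}$ with $\theta[\alpha^\vee]=1$. We use the following result [DL, 10.7], [Ca, \S8.4]:

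\emph{If $\ms{G}$ has connected center, then $R_{\ms{S}}^{\ms{G}}(\theta)$ has irreducible constituents whose degrees are in the ratio $1:q^\ell$.}

These are the semisimple and the regular character attached to $\theta$. Their degrees are $|\ms{G}^*:\ms{C}|_{p'}$ and $|\ms{G}^*:\ms{C}|_{p'}\,|\ms{C}|_p$. Here $\ms{C}$ is the centralizer in the dual group $\ms{G}^*$ of the semisimple element given by $\theta$, and it has $\ell$ positive roots.

\begin{lemma}\label{DL}
Let the center of $\ms{G}$ be arbitrary, and suppose $\ell>0$. Let $\ms{P}=\ms{M}\ms{N}$ be a parabolic subgroup over $\mf{f}$ with $\ms{S}\subset\ms{M}$. Suppose that $\theta$ is in general position for $\ms{M}$, and let $\rho=\pm R_{\ms{S}}^{\ms{M}}(\theta)$ be the corresponding irreducible representation. Then $\mr{Ind}_{\ms{P}}^{\ms{G}}\rho$ contains a direct sum $E_1\oplus E_2$ of nonzero subrepresentations with $\dim E_2=q^\ell\dim E_1$.
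\end{lemma}

\begin{proof}
Embed $\ms{G}$ in $\ms{G}'=(\ms{G}\times\ms{S})/Z(\ms{G})$, which has connected center and the same derived group. Let $\ms{S}',\ms{M}',\ms{P}'$ be the products of $\ms{S},\ms{M},\ms{P}$ with $Z(\ms{G}')$, and extend $\theta$ to a character $\theta'$ of $\ms{S}'(\mf{f})$. This does not change $\ell$, and $\theta'$ is in general position for $\ms{M}'$.

The irreducible representation $\rho'=\pm R_{\ms{S}'}^{\ms{M}'}(\theta')$ restricts to $\rho$ [DM, 13.22]. So $\mr{Ind}_{\ms{P}'}^{\ms{G}'}\rho'$ restricts to $\mr{Ind}_{\ms{P}}^{\ms{G}}\rho$. Its character is $\pm R_{\ms{S}'}^{\ms{G}'}(\theta')$ [DL, 8.2], so it contains the two constituents above, which are distinct because $\ell>0$. Restrict these to $\ms{G}$.
\end{proof}

\subsection{Choice of the point $x$}

Let $\pi=\pi_\lambda\in L_\phi^{DR}$. Fix $i\le r$, put $d=\dim\phi_i$, and let $\sigma$ be the representation of $GL_d(k)$ with parameter $\phi_i$. Now $\phi_i$ is induced from a tame character $\eta$ of the unramified extension of degree $d$. By [He] (see also [BH]), $\sigma$ is compactly induced from an extension to $k^\times GL_d(\mf{o})$ of the cuspidal representation $\pm R_{\ms{S}_d}(\eta)$ of $GL_d(\mf{f})$. Here $\ms{S}_d$ is the elliptic torus, and $\eta$ is restricted to units. After diagonalizing $\ms{S}_d$ over $\bar{\mf{f}}$, the characters $\psi_a=\eta[\varepsilon_a^*]$ are the $d$ characters in $\phi_i|_{\mc{I}}$.

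Write $y_\lambda=(y_1,y_2)$. The condition $(1-w)y_\lambda\in\mb{Z}^2$ gives
\begin{equation}\label{half}
2y_1,\,2y_2\in\mb{Z},\qquad\text{and}\qquad y_1\pm y_2\in\mb{Z}\ \text{ if }r=1.
\end{equation}
Define $x$ by
\[e_1(x)=y_1,\qquad e_2(x)=y_2,\qquad \varepsilon_1(x)=\dots=\varepsilon_d(x)=y_i.\]
This point is fixed by $F_\lambda$, and $M_x=H_{y_\lambda}\times GL_d(\mf{o})$. The representation $\pi\boxtimes\sigma$ is compactly induced from an extension to $Z_MM_x$ of
\[\rho=\pm R_{\ms{S}}^{\ms{M}_x}(\theta),\qquad \ms{S}=\ms{T}_\lambda\times\ms{S}_d,\quad\theta=\theta_\lambda\boxtimes\eta.\]

\begin{lemma}\label{ell}
For $(\ms{G}_x,\ms{S},\theta)$ we have $\ell=3d/2$. The space of $\mc{I}$-invariants in $\mr{Sym}^2\phi_i\otimes(\mr{sim}\,\phi)^{-1}$ has dimension $d/2$.
\end{lemma}

\begin{proof}
Identify $\ms{S}$ over $\bar{\mf{f}}$ with the reduction of the standard torus, using $p_\lambda$ and the diagonalization of $\ms{S}_d$. Then $\theta[e_j^*]=\chi_j$ and $\theta[\varepsilon_a^*]=\psi_a$. We list the roots $\alpha$ of $G$ with $\theta[\alpha^\vee]=1$, using that the characters \eqref{four} are distinct. There are none in $M$. For the roots \eqref{roots} in $N$ the conditions are as follows.
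\begin{itemize}
\item For $\varepsilon_a-e_j$ we need $\psi_a=\chi_j$, and for $\varepsilon_a+e_j$ we need $\psi_a=\chi_0\chi_j^{-1}$. Each $a$ gives exactly one such root, and $j=i$ if $r=2$. Its value at $x$ is $y_i\mp y_j$.
\item For $\varepsilon_a+\varepsilon_b$ we need $\psi_a\psi_b=\chi_0$. This holds for $d/2$ pairs $a<b$. The value at $x$ is $2y_i$.
\item For $\varepsilon_a$ we need $\psi_a^2=\chi_0$, which never holds.
\end{itemize}
By \eqref{half}, all $d+d/2$ of these roots take integer values at $x$, so they are roots of $\ms{G}_x$. This proves the first assertion. The last two items also prove the second.
\end{proof}

\section{The $L$-packets agree}

The following is one of the characterizing properties of the correspondence. See [GT, Main Theorem and \S9] and [GTan, \S8].

\begin{prop}[Gan--Takeda, Gan--Tantono]\label{gamma}
Let $\pi$ and $\sigma$ be irreducible supercuspidal representations of $H$ and $GL_d(k)$. Put $V_1=\phi_\pi^\vee\otimes\phi_\sigma$ and $V_2=\mr{Sym}^2\phi_\sigma\otimes(\mr{sim}\,\phi_\pi)^{-1}$. Up to a product of $\epsilon$-factors, which is a nonzero monomial in $z$, the Plancherel measure $\mu(s,\pi\boxtimes\sigma)$ equals
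\[\prod_{j=1,2}\frac{L(1-js,V_j^\vee)\,L(1+js,V_j)}{L(js,V_j)\,L(-js,V_j^\vee)}.\]
\end{prop}

Recall that $L(s,V)=1$ if $V^{\mc{I}}=0$, and that $L(s,V)=\det(1-q^{-s}\mr{Frob}\,|\,V^{\mc{I}})^{-1}$ if $SL_2(\mb{C})$ acts trivially on $V$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi\in L_\phi^{DR}$, and let $i$, $d$, $\sigma$ and $x$ be as in Section 6.2. We claim that $\phi_\pi|_{\mc{I}}$ and $\phi_i|_{\mc{I}}$ have a character in common.

Unramified twists of $\pi$ and $\sigma$ change neither $\rho$ nor the restrictions of their parameters to $\mc{I}$. In proving the claim we may therefore replace both by unitary twists. Lemmas \ref{DL} and \ref{ell} and Theorem \ref{ineq} then give
\[h(\mu)\ge3d.\]

Suppose the claim fails. Then $V_1$ and $V_1^\vee$ have no $\mc{I}$-invariants, so every pole of $\mu$ in $\mb{C}^\times$ comes from $L(1-2s,V_2^\vee)\,L(1+2s,V_2)$. The representation $V_2$ is unitary. By (a), \eqref{theta} and Lemma \ref{ell}, we have $\dim V_2^{\mc{I}}=d/2$. So, as functions of $z$, the first factor has $d$ poles, all on $|z|=q^{-1/2}$, and the second has $d$ poles, all on $|z|=q^{1/2}$. Hence $h(\mu)\le d$, a contradiction.

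Since $\mr{Frob}$ permutes the characters in $\phi_i|_{\mc{I}}$ transitively, $\phi_\pi|_{\mc{I}}$ contains all of them. This holds for each $i$, so it contains the four characters \eqref{four}. For the original $\pi$ we also have $\mr{sim}\,\phi_\pi=\mr{sim}\,\phi$, by (a) and \eqref{theta}. Lemma \ref{rigid} now shows that $\phi_\pi=\phi$.

Thus $L_\phi^{DR}\subset L_\phi^{GT}$. The second set has $2^{r-1}$ elements, and by Lemma \ref{count} the first has at least as many. So they are equal.
\end{proof}

The reducibility theorem [L, Theorem 1.2], on which the original proof was based, is now a consequence.

\begin{corollary}
Let $\pi\in L_\phi^{DR}$ and let $\sigma$ have parameter $\phi_i$. Then $I(s)$ is reducible for exactly one real $s>0$, namely $s=1$.
\end{corollary}

\begin{proof}
The similitude character of $G$ restricts to $\mr{sim}\boxtimes\det$ on $M$. Twisting by a power of its absolute value, we may assume that $\phi$, $\pi$ and $\sigma$ are unitary. For real $s>0$, the representation $I(s)$ is then reducible exactly at the poles of $\mu$ [Sil, \S5.4].

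By Theorem \ref{main}, $V_1=\phi^\vee\otimes\phi_i$ contains the trivial representation. The representation $V_2$ does not, because $\phi_i$ is irreducible and symplectic with similitude character $\mr{sim}\,\phi$. By Proposition \ref{gamma}, the only positive real pole of $\mu$ is $s=1$.
\end{proof}

\end{document}
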